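\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathbb C}\def\D{\mathbb D}\def\Z{\mathbb Z}
\def\cB{\mathcal B}\def\cS{\mathcal S}\def\cM{\mathcal M}\def\cL{\mathcal L}\def\cF{\mathcal F}
\def\HypDim{\operatorname{HypDim}}\def\diam{\operatorname{diam}}
\def\Re{\operatorname{Re}}
\def\l{\lambda}\def\ep{\varepsilon}\def\ov{\overline}

\begin{document}

\title[Hyperbolic dimension in analytic families]{The hyperbolic dimension in analytic families of entire functions and the failure of Ruelle's property in the Speiser class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all functions that arise locally as the hyperbolic dimension along an analytic family of hyperbolic entire functions. They are exactly the functions $d>1$ for which $1/d$ is an infimum of harmonic functions bounded below by $1/2$. Each of them already occurs in a finite dimensional Eremenko--Lyubich family of functions with three singular values.

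Consequently, Ruelle's analyticity theorem fails in the Speiser class. There the dimension can be non-differentiable on a dense set, or smooth and nowhere analytic, and the transition parameter of the transfer operator can vary inside one family. Analyticity also fails for a function of finite order with two singular values.
\end{abstract}

\maketitle

\section{Introduction}

A transcendental entire function $f$ is a covering map over the complement of its singular set $S(f)$, the closure of its critical and finite asymptotic values. One writes $f\in\cB$ if this set is bounded and $f\in\cS$ if it is finite. The Speiser class $\cS$ is the natural counterpart of the rational maps: by Eremenko and Lyubich \cite{EL}, the entire functions $\psi\circ g\circ\phi^{-1}$ obtained from $g\in\cS$ with homeomorphisms $\psi,\phi$ form a finite dimensional complex manifold $\cM_g$.

Ruelle \cite{Ru} proved that the Hausdorff dimension of the Julia set of a hyperbolic rational map depends real analytically on the map. For entire functions the corresponding quantity is the hyperbolic dimension $\HypDim(f)$. Its analyticity, called Ruelle's property, is one of the main aims of transcendental thermodynamic formalism. It was established for exponential maps by Urba\'nski and Zdunik \cite{UZ} and for functions of balanced growth by Mayer and Urba\'nski \cite{MU1}.

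In \cite{MU2}, Mayer and Urba\'nski extended the formalism to functions with fractal tracts, and in particular to the hyperbolic functions of many families $\cM_g$. The central object there is the transition parameter $\Theta_f$ at which the transfer operator
\begin{equation}\label{L}
\cL_t1(w)=\sum_{f(z)=w}\Big|\frac{zf'(z)}{f(z)}\Big|^{-t}
\end{equation}
starts to converge. They obtained Bowen's formula when the pressure has a zero larger than $\Theta_f$, and Ruelle's property for rescaled Poincar\'e functions of hyperbolic polynomials. Mayer and Zdunik \cite{MZ} then found a family $\l F$ in class $\cB$ without Ruelle's property. Their function comes from an approximation theorem of Rempe \cite{Re}, which does not provide a finite singular set. To our knowledge, it has remained open whether Ruelle's property holds in class $\cS$, and how irregular the dimension can be when it fails.

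We answer both questions by determining all germs of dimension functions. Hyperbolic families are defined in Section \ref{setting}.

\begin{thm}\label{main}
For a real function $d$ defined near $0\in\C$ the following are equivalent.
\begin{itemize}
\item[(a)] There is a hyperbolic family $(f_x)$ of transcendental entire functions such that $\HypDim(f_x)=d(x)$ for all $x$ near $0$.
\item[(b)] $d(0)>1$ and, on some neighborhood of $0$, the function $1/d$ is the infimum of a family of harmonic functions that are all at least $1/2$.
\item[(c)] Statement (a) holds with a family of disjoint type functions that have three singular values and belong to a single manifold $\cM_g$.
\end{itemize}
In (c) one can also achieve that $\Theta_{f_x}=d(x)$ and that the series \eqref{L} converges at $t=\Theta_{f_x}$.
\end{thm}

The implication (a)$\Rightarrow$(b) is an argument of Ransford \cite{Ra1}. The new part is (b)$\Rightarrow$(c). It says that finiteness of the singular set gives no additional regularity at all. Fuhrer, Ransford and Younsi \cite{FRY} realized the same kind of functions as dimensions of compact sets under holomorphic motions. There the sets and the motion can be chosen freely, whereas here everything is driven by one singular value.

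\begin{cor}\label{cor}
Along a hyperbolic family in a manifold $\cM_g$, the hyperbolic dimension can be
\begin{itemize}
\item[-] non-differentiable on a dense set of parameters;
\item[-] of class $C^\infty$ and nowhere analytic;
\item[-] locally equal to any given $C^2$ function $d$ with $1<d<2$ and $\Delta(1/d)<0$.
\end{itemize}
Moreover, $\Theta_f$ need not be constant on $\cM_g$.
\end{cor}

The last assertion should be compared with the work of DeZotti and Rempe \cite{DR}, who showed that the closely related eventual hyperbolic dimension is not a quasiconformal invariant in class $\cB$.

Theorem \ref{main} is local, and the functions constructed for it have infinite order. A second construction shows that finite order does not save Ruelle's property either.

\begin{thm}\label{finite}
There exist an entire function $F$ of finite order with $S(F)\subset\{-1,1\}$ and a number $c_0>0$ with the following properties. All the functions $z\mapsto F(cz)$, $0<|c|<c_0$, are of disjoint type. Their hyperbolic dimension is constant for small $|c|$, but not for $0<|c|<c_0$.
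\end{thm}

Let us describe the proof of Theorem \ref{main}. We construct a function that has prescribed \emph{bubbles}: discs of arbitrary size and position, each with a simple critical point over the free singular value. Up to bounded factors, only the bubbles contribute to \eqref{L}. Moving the singular value deforms a lattice of bubbles by an affine map. A long annulus filled with such a lattice thus changes its modulus by a Poisson kernel whose pole depends on the direction of the lattice. By Herglotz's theorem, a chain of these annuli produces any positive harmonic function. A fine lattice at the center of the chain converts this modulus into a dimension.

Some of the ideas have precedents. That long annuli can make a function of class $\cS$ sensitive to its singular values underlies Bishop's counterexample to the order conjecture \cite{Bi2}. The bubbles are in the spirit of quasiconformal folding \cite{Bi1} and of the interpolation of power maps by Burkart and Lazebnik \cite{BL}, although we use neither result. Forcing $\HypDim(f)=\Theta_f$ through convergence at $\Theta_f$ is the mechanism of \cite{MZ}.

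\section{The Setting}\label{setting}

We write $\D(z,r)$ for discs, $\D_r=\D(0,r)$ and $\D=\D_1$. The symbols $\preceq,\succeq,\asymp$ denote comparisons up to multiplicative constants. By the dilatation of a quasiregular map we mean the modulus of its Beltrami coefficient.

A transcendental entire function is \emph{hyperbolic} if its postsingular set is a compact subset of the Fatou set. This holds if $f(\ov D)\subset D$ for some disc $D\supset S(f)$, and then $f$ is of \emph{disjoint type}. As in \cite{MZ}, a \emph{hyperbolic family} is a holomorphic family of hyperbolic functions whose Julia sets are related by a holomorphic motion that conjugates the dynamics. Inside a manifold $\cM_g$ this motion always exists locally \cite[Section 8]{EL}. The \emph{hyperbolic dimension} is the supremum of the Hausdorff dimensions of compact invariant expanding sets. Finally, $\Theta_f$ is the infimum of the $t>0$ for which \eqref{L} converges when $|w|$ is large.

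\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem \ref{main}]
Let $(H_x)$ be the holomorphic motion. Let $\mu$ run through the ergodic $f_0$-invariant probability measures with compact support in the Julia set and with entropy $h_\mu>0$. The Lyapunov exponents $\chi_\mu(x)=\int\log|f_x'\circ H_x|\,d\mu$ are harmonic in $x$. Compact invariant subsets of the Julia set are expanding. So the variational principle and the dimension formula for invariant measures \cite{PU} give
\[
\HypDim(f_x)=\sup_\mu h_\mu/\chi_\mu(x),
\]
and each quotient is at most $2$. The inequality $\HypDim(f)>1$ holds for all $f\in\cB$ by \cite{BKZ1}.
\end{proof}

\subsection{Transfer operator and dimension}
We use Bowen's formula in the following form \cite[Theorem A]{BKZ2}. Let $f\in\cS$ and let $f^*$ denote the modulus of the spherical derivative. For $t>0$ the limit
\[
P(t)=\lim_{n\to\infty}\frac1n\log\sum_{f^n(z)=w}(f^n)^*(z)^{-t}
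\]
exists, possibly $+\infty$, and has the same value for all $w$ outside a set of Hausdorff dimension zero. Moreover, $\HypDim(f)=\inf\{t>0:P(t)\le0\}$.

If $\psi$ is an inverse branch of $f$ on a simply connected domain that avoids $S(f)\cup\{f(0)\}$, then $\log\psi$ is univalent and its image is disjoint from its translate by $2\pi i$. By Koebe's theorems, $|\psi|$ and $|\psi'/\psi|$ vary on compact subsets by bounded factors, independent of $\psi$ and $f$. This allows us to change the base point $w$ in the sums below.

\begin{prop}\label{dim}
Let $f\in\cS$ satisfy $S(f)\cup\{f(0)\}\subset\ov\D$ and $|f|<2$ on $\ov\D_2$. Let $1<t\le2$.
\begin{enumerate}
\item For $|w|\ge2$ we have $\cL_t1(w)\le C\cL_t1(2)$ with an absolute constant $C$. If $\cL_t1(2)<\infty$, then $\cL_t1(w)\to0$ as $w\to\infty$.
\item If, for some $R\ge2$, we have $|f|<R$ on $\ov\D_R$ and $\cL_t1(w)\le1$ for $|w|\ge R$, then $\HypDim(f)\le t$.
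\item If $\sum_{f(z)=2}|zf'(z)|^{-t}(\log|z|)^{-14}=\infty$, then $\HypDim(f)\ge t$.
\end{enumerate}
\end{prop}

\begin{proof}
Each component of $\{|f|>1\}$ is the image of the right half-plane under a conformal map $\varphi$ with $f\circ\varphi=\exp$.

(1) We follow the proof of \cite[Theorem 4.1]{MU2}. The function $u=(\log\varphi)'$ satisfies $|u(\zeta)|\le4\pi/\Re\zeta$ by \cite[Lemma 1]{EL}. Koebe's theorem gives
\[
\cL_t1(w)\asymp\sum_\varphi\int_{\mathbb R}|u(\log|w|+iy)|^t\,dy,\qquad |w|\ge2 .
\]
In $\{\Re\zeta>\log2\}$ the bounded function $u$ is the Poisson integral of its boundary values. Hence each integral is non-increasing in $|w|$, and it tends to $0$ if it is finite for $|w|=2$. Now sum over $\varphi$.

(2) All iterated preimages of a point $w$ with $|w|\ge R$ have modulus larger than $R$. Thus $\cL_t^n1(w)\le1$, the spherical sums are bounded, and $P(t)\le0$.

(3) The series diverges at every base point $w$ with $|w|\ge2$. Fix one $\varphi$. For $|z|\ge2$ put $\hat z=\varphi(\log z)$, using the principal logarithm. Then $f(\hat z)=z$ and $|\hat z|>2$. Koebe's theorem gives $|\varphi'(\log z)|\succeq(\log|z|)^{-3}$ and $|\hat z|\preceq(\log|z|)^2$, so that
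\[
f^*(\hat z)\preceq(\log|z|)^7/|z|\preceq1 .
\]
If $f(z)=w$, then $(f^2)^*(\hat z)\preceq|zf'(z)|(\log|z|)^7$. Hence the spherical sum of order two is infinite. Iterating $z\mapsto\hat z$ shows the same for all higher orders, and $P(t)=+\infty$.
\end{proof}

\subsection{Quasiconformal maps}
Let $\phi$ be a $K$-quasiconformal homeomorphism of $\C$ with $K\le2$. It is quasisymmetric and, for a disc $D$ of radius $r$,
\begin{equation}\label{holder}
|\phi(z)-\phi(z')|\preceq(|z-z'|/r)^{1/K}\diam\phi(D),\qquad z,z'\in D
\end{equation}
(see \cite{AIM}). Let $D\subset D^*$ be concentric discs with radii $r<r^*$, and let $\Phi$ be a second such map. Suppose that the Beltrami coefficients of $\phi$ and $\Phi$ differ by at most $\ep$ on $D^*\setminus D$, where $\ep\log(r^*/r)\le2$. Then
\begin{equation}\label{compare}
\frac{\diam\phi(D)}{\diam\phi(D^*)}\asymp\frac{\diam\Phi(D)}{\diam\Phi(D^*)} .
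\end{equation}
Indeed, by quasisymmetry the logarithm of each quotient is $-2\pi$ times the modulus of the image annulus, up to a bounded error. The two moduli are $O(\log(r^*/r))$ and agree up to a factor $1+O(\ep)$.

\section{Bubbles}\label{bubbles}

Fix $s\in(1,2)$ and $A\ge3$ with $A(s-1)\ge2$. All constants may depend on these numbers.

\subsection{The outer function}
Our functions will be of the form $g\circ F$, where from now on
\[
g(z)=\cos(\pi\cos\pi z),\qquad \Lambda=g^{-1}(\{-1,1\}).
\]
The function $g$ has critical values $\pm1$ and no finite asymptotic value. Its zeros are the points $j\pm\frac13$ and $j\pm ib$, where $j\in\Z$ and $\cosh\pi b=l+\frac12$ with an integer $l\ge1$. The set $\Lambda$ consists of the points $j+\frac12$ and of the points $j\pm ib$ with $\cosh\pi b=l$. On each line $\Re z=j$ the two sets interlace, and their $l$-th points are at distance $\asymp1/l$. Every point of $\C$ is within distance $1$ of $\Lambda$.

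For a zero $z$ of $g\circ F$ let $\gamma_F(z)$ be its distance to the nearest other zero, and put
\[
W(F,X)=\sum_{z\in X,\ g(F(z))=0}\gamma_F(z)^s .
\]
For $F=\mathrm{id}$ we simply write $\gamma$. The description above gives $\gamma\le1$ and
\begin{equation}\label{frost}
W(\mathrm{id},\D(a,r))\preceq r\qquad\text{if } r\ge1\text{ or if }a\in\Lambda .
\end{equation}
For $r\ge1$ this holds because $\sum l^{-s}<\infty$. A small disc centered at an $l$-th point of $\Lambda$ contains $O(lr)$ zeros, each of weight $O(l^{-s})$.

\subsection{Moving critical values}
Let $X\subset\D_L$. We call a holomorphic function $F$ \emph{$m$-regular} on $X$, with constant $L$, if at every point $z$ within distance $1/m$ of $X$
\begin{equation}\label{regular}
w(z):=|F'(z)|+\frac{|F''(z)|}m\ge m^A\qquad\text{and}\qquad\sup_{\D(z,1/m)}|F'|\le L\,w(z).
\end{equation}
Let $w_0$ be the infimum of $w$ over these points.

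\begin{lem}\label{move}
Let $F$ be $m$-regular on $X$, with $m$ sufficiently large in terms of $L$. There is a smooth function $e$, supported in discs of radius less than $1/m$ about the critical points and constant near these points, such that
\begin{equation}\label{small}
|\nabla e|\le|F'|/m
\end{equation}
and such that $\tilde F=F+e$ sends the critical points in $X$ into $\Lambda$. Moreover,
\begin{equation}\label{weight}
W(\tilde F,X)\le C(L)\,m\,w_0^{1-s}\le C(L)/m .
\end{equation}
This estimate persists if $e$ is changed outside these discs in any way that respects \eqref{small}.
\end{lem}

Note that, by \eqref{small}, the map $\tilde F$ is quasiregular with dilatation at most $2/m$ and has the same critical points as $F$.

\begin{proof}
The function $u(\xi)=F'(z+\xi/m)/w(z)$ is bounded by $L$ in $\D$, and $|u(0)|+|u'(0)|=1$.

Let $z$ be a critical point. Then $|u'(0)|=1$. So $F''$ differs from $F''(z)$ by less than one percent in $\D(z,4\delta)$, where $\delta=c(L)/m$. In particular, the discs $\D(z,2\delta)$ about different critical points are disjoint. Choose $a\in\Lambda$ with $|a-F(z)|\le1$. Add $(a-F(z))\chi$ to $F$, where $\chi$ is a cut-off function that equals $1$ on $\D(z,\delta)$, is supported in $\D(z,2\delta)$ and satisfies $|\nabla\chi|\le2/\delta$. Where $\nabla\chi\ne0$ we have $|F'|\succeq m^A$, which gives \eqref{small}. Furthermore,
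\begin{equation}\label{chart}
\tilde F(z+\delta\xi)=a+\rho\,\Xi(\xi)^q,\qquad\xi\in\D,
\end{equation}
with $q=2$, with $|\rho|\succeq w_0/m$, and with a $2$-bi-Lipschitz map $\Xi$ fixing $0$.

If $z\in X$ is at distance at least $\delta/100$ from the critical points, then $|u(0)|\succeq1$ by Rouch\'e's theorem. Hence $F'$ is almost constant on a disc of radius $\asymp1/m$ about $z$. By \eqref{small} we get \eqref{chart} again, now with $q=1$, some $a\in\C$ and a smaller $\delta\asymp1/m$.

The set $X$ is covered by $O(m^2)$ of the discs $\D(z,\delta/50)$ of these two kinds. Let $z'$ be a point of such a disc for which $\zeta=\tilde F(z')$ is a zero of $g$. The nearest other zero of $g$ also has a preimage in $\D(z,\delta)$, because $|\rho|$ is large. Thus
\[
\gamma_{\tilde F}(z')\preceq\frac{\delta\gamma(\zeta)}{|\rho|}\quad\text{if }q=1,\qquad
\gamma_{\tilde F}(z')\preceq\frac{\delta\gamma(\zeta)}{|\rho(\zeta-a)|^{1/2}}\quad\text{if }q=2 .
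\]
We sum over $|\zeta-a|\le|\rho|$ using \eqref{frost}, in the second case over dyadic annuli about $a\in\Lambda$. As $s<2$, each disc contributes $O(\delta^s|\rho|^{1-s})$. This proves \eqref{weight}.
\end{proof}

\subsection{Raising the degree}
Put $\tau=m^{-1/4}$ and consider the conditions
\begin{equation}\label{H}
|H'|\ge m^A,\qquad |H|+|H'|\le\exp(m^{2/3}),\qquad|H''|\le m^{2/3}|H'| .
\end{equation}

\begin{lem}\label{ring}
Let $H$ and $P$ be holomorphic in an open set $U\subset\D_L$, and let $H$ satisfy \eqref{H}. Suppose that $\{|\log|P||\le2\tau\}$ is a compact subset of $U$ on which $L^{-1}\le|P'|\le L$ and $|P''|\le L$. If $m$ is sufficiently large in terms of $L$, then there is a quasiregular map $\tilde F$ on $U$ such that
\[
\tilde F=H\ \text{ where }\log|P|\le-\tau/2,\qquad\tilde F=P^m\ \text{ where }\log|P|\ge\tau/2 .
\]
In between, its dilatation is at most $2/m$ and its critical values lie in $\Lambda$. If $X\subset\{\log|P|\le\tau\}$ is at distance more than $2/m$ from $\partial U$, then $W(\tilde F,X)\le C(L)/m$.
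\end{lem}

\begin{proof}
The function $H$ is $m$-regular, so Lemma \ref{move} takes care of the part of $X$ where $\log|P|<-\tau$.

On $\{|\log|P||\le2\tau\}$ let $E=P^m$ and $F=H+E$. There $|E''|\asymp m|E'|$, while $|H''|\le m^{2/3}|H'|$. Hence
\[
|F'|+|F''|/m\asymp|H'|+|E'| .
\]
The right-hand side varies by a bounded factor on discs of radius $1/m$. So $F$ is regular on $\{|\log|P||\le\tau\}$ in the sense of \eqref{regular}, up to a constant factor in the lower bound that does not affect Lemma \ref{move}. Its critical points satisfy $|E'|=|H'|$, hence $|\log|P||\le2m^{-1/3}$. We move their values by Lemma \ref{move}.

It remains to remove $E$ by a cut-off between the levels $-\tau/2$ and $-\tau/4$ of $\log|P|$, and to remove $H$ by a cut-off between the levels $\tau/4$ and $\tau/2$. The cut-off functions have gradient $O(1/\tau)$. Below the level $-\tau/4$ we have $|E|\le\exp(-m^{3/4}/4)$. Above the level $\tau/4$ we have $|E'|\ge\exp(m^{3/4}/4)$. By \eqref{H}, both changes respect \eqref{small}.
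\end{proof}

Fix a large integer $m_1$ and define
\[
m_{k+1}=m_k^2,\qquad\tau_k=m_k^{-1/4},\qquad r_1=\tfrac12,\qquad r_{k+1}=r_ke^{2\tau_k},
\]
so that $\lim r_k<2/3$. The function $(\xi/r_k)^{m_k}$ satisfies \eqref{H} with $m=m_{k+1}$ in the annulus $r_ke^{\tau_k/2}<|\xi|<3$.

Now let $H$ be any function that satisfies \eqref{H} with $m=m_{k_0}$ in $\frac14<|\xi|<3$. Apply Lemma \ref{ring} successively with $P=\xi/r_j$ and $m=m_j$, for $j=k_0,\dots,k$. We call the resulting map the \emph{continuation of $H$ to depth $k$}. It has the following properties.
\begin{itemize}
\item[-] It equals $H$ for $|\xi|\le2/5$, and it equals $(\xi/r_k)^{m_k}$ for $|\xi|\ge r_ke^{\tau_k/2}$.
\item[-] The $j$-th step has dilatation at most $2/m_j$, creates critical values only in $\Lambda$, and changes nothing for $|\xi|\le r_{j-1}e^{\tau_{j-1}}$.
\item[-] Its weight $W$ on $\frac13\le|\xi|\le1$ is $O(1/m_{k_0})$.
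\end{itemize}

Choose $y$ with $g(y)=1/2$. The \emph{bubble} $B_k:\D_3\to\C$ is the continuation to depth $k$, with $k_0=1$, of
\[
H(\xi)=y+e^{\sqrt{m_1}}\xi^2 .
\]
There are only finitely many zeros of $g\circ H$ in $\D_{1/3}$, and they come in pairs $\pm\xi$. Hence
\begin{equation}\label{bubbleweight}
\sup_kW(B_k,\ov\D)<\infty .
\end{equation}
The Beltrami coefficients of the maps $B_k$ converge uniformly to a coefficient $\nu$, which vanishes for $|\xi|\le2/5$ and for $|\xi|\ge2/3$, and $|\nu|\le2/m_1$.

\subsection{Inserting bubbles}
A \emph{chart} is a conformal map $\xi_i$ from a plane domain onto $\D_3$. We write $D_i=\{|\xi_i|\le1\}$ and $z_i=\xi_i^{-1}(0)$.

\begin{prop}\label{insert}
Let $\tilde F$ be a quasiregular map of $\C$ that equals a polynomial of degree at least two near infinity, and let $\ep>0$. There are arbitrarily large $R$ with the following property. Given $\ep'>0$ and finitely many charts $\xi_i$ with disjoint domains in $\D(4R,R)$, there exist $k$ and a quasiregular map $\tilde F_+$, again such a polynomial near infinity, for which:
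\begin{enumerate}
\item $\tilde F_+=\tilde F$ for $|z|\le2R/5$, and $|\tilde F_+|\ge1/\ep$ for $|z|=R$.
\item $\tilde F_+=B_k\circ\xi_i$ where $|\xi_i|\le3/2$.
\item On $Y=\{|z|\ge R/3\}\setminus\bigcup D_i$ the dilatation of $\tilde F_+$ is at most $\ep$ and the critical values lie in $\Lambda$. The zeros of $g\circ\tilde F_+$ in $Y$ satisfy
\[
\sum\big(\gamma_{\tilde F_+}(z)/|z|\big)^s\le\ep .
\]
\item In $\D(4R,R)$ the Beltrami coefficient of $\tilde F_+$ is within $\ep'$ of the one that equals $\xi_i^*\nu$ on each $D_i$ and vanishes elsewhere.
\end{enumerate}
\end{prop}

\begin{proof}
Let $cz^D$ be the leading term of $\tilde F$. Take $k_0$ large and define $R$ by $|c|R^D=\exp\sqrt{m_{k_0}}$. In the coordinate $\xi_0=z/R$ the map $\tilde F$ satisfies \eqref{H} with $m=m_{k_0}$ in $\frac14<|\xi_0|<3$. Its continuations have dilatation and weight $O(1/m_{k_0})$ on $\frac13\le|\xi_0|\le1$, whatever their depth. We fix $k_0$ so that these are much smaller than $\ep$. From now on we use $z/R$ as coordinate and regard $\xi_0$ as one more chart.

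By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra2} there is a polynomial $p$ such that
\[
\bigcup_{i\ge0}\{|\xi_i|\le3/2\}\subset\{|p|<1\},\qquad\{|p|\le1\}\subset\bigcup_{i\ge0}\{|\xi_i|<2\}.
\]
After a small perturbation, its critical points are simple and do not lie on $\{|p|=1\}$. Now let $k$ be large and put $m=m_{k+1}$. The constants below depend on the charts and on $p$, but not on $k$.

In the chart $\xi_0$ take the continuation of $\tilde F$ to depth $k$, and in the other charts take $B_k\circ\xi_i$. On $U=\bigcup_{i\ge0}\{0.9<|\xi_i|<3\}$ these maps define the holomorphic function $H=(\xi_i/r_k)^{m_k}$, which satisfies \eqref{H} for large $k$. Lemma \ref{ring}, with $P=p$, joins it to $p^m$.

Consider $F=p^m$ on a bounded part of $\{\log|p|\ge\tau/2\}$. Since $p'$ has simple zeros,
\[
|F'|+|F''|/m\asymp|p|^m(1+m|p'|).
\]
So $F$ is $m$-regular there, and Lemma \ref{move} moves its critical values into $\Lambda$. On the $j$-th dyadic annulus outside a large disc, rescaled to unit size, $F$ has no critical points and is $m$-regular with $w_0\ge2^jm^A$. By \eqref{weight}, this annulus contributes $O(2^{-j(s-1)}/m)$ to the sum in (3).

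Outside $\bigcup_{i\ge0}D_i$, the dilatation and the sum in (3) are therefore $O(1/m)$. All assertions follow by taking $k$ large enough.
\end{proof}

\section{Lattices of bubbles}\label{lattices}

\subsection{Moving the third singular value}
Let $V=\D(\frac12,\frac14)$, and let $\chi$ be a smooth function with compact support in $V$ that equals $1$ near $1/2$. For small $\l$, the map
\[
\psi_\l(w)=w+\l\chi(w)
\]
is quasiconformal. Let $\Omega$ be the component of $(g\circ B_k)^{-1}(V)$ that contains $0$. As $m_1$ is large, $\Omega\subset\D_{1/4}$. So $\Omega$ does not depend on $k$, and $G=g\circ B_k:\Omega\to V$ is holomorphic of degree two, with critical point $0$. Let $\nu_\l$ be the Beltrami coefficient of $\psi_\l\circ G$ on $\Omega$, and let $\nu_\l=\nu$ elsewhere. It depends holomorphically on $\l$.

In the $\zeta$-plane consider the charts $\xi=8(\zeta-n)$, $n\in\Z[i]$, whose domains are disjoint. Placing $\nu_\l$ in each of them gives a doubly periodic Beltrami coefficient. It has a quasiconformal solution
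\begin{equation}\label{periodic}
\Phi_\l(\zeta)=\zeta+\kappa(\l)\ov\zeta+(\text{doubly periodic function}),\qquad|\kappa(\l)|<1 .
\end{equation}

\begin{lem}\label{kappa}
The function $\kappa$ is holomorphic and $\kappa'(0)\ne0$.
\end{lem}

\begin{proof}
The modulus of the image torus is $i(1-\kappa)/(1+\kappa)$, and it is holomorphic in $\l$. By the classical formula for the first variation of the modulus of a torus, its derivative at $0$ is a non-zero multiple of $\int\dot\nu\,(\partial\Phi_0)^2\,dA$, where $\dot\nu$ is the derivative of $\nu_\l$ at $0$. We compute in the coordinate $\xi$. The coefficient $\dot\nu=\bar\partial(\chi\circ G)/G'$ is supported in $\Omega$, where $\Phi_0$ is conformal. By the Cauchy--Pompeiu formula,
\[
\int_\Omega\bar\partial(\chi\circ G)\,\frac{(\Phi_0')^2}{G'}\,dA=-\pi\,\frac{\Phi_0'(0)^2}{G''(0)}\ne0 .\qedhere
\]
\end{proof}

Given $K\in(1,2)$, we may take $m_1$ so large and $\l_0>0$ so small that, for $|\l|\le\l_0$, the function $\kappa$ is injective and both $2/m_1$ and $|\nu_\l|$ are at most $(K-1)/(K+1)$.

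\subsection{Patches}
For $\omega\in\Z[i]\setminus\{0\}$ put
\[
P_\omega(\kappa)=\Re\frac{\omega-\kappa\ov\omega}{\omega+\kappa\ov\omega}.
\]
This is the Poisson kernel of $\D$ with pole $-\omega/\ov\omega$. These poles are dense in the unit circle.

Fix $\alpha_1,\dots,\alpha_J>0$ and $\omega_1,\dots,\omega_J\in\Z[i]\setminus\{0\}$, and let $\tilde h=\sum_j\alpha_jP_{\omega_j}$. For $R>0$, $\rho\in(0,1)$ and a large integer $M$ put
\[
a=4R,\qquad\varrho_0=\rho R,\qquad\varrho_j=\varrho_{j-1}M^{-2\alpha_j}.
\]
The \emph{patch} with these data consists of the following charts.
\begin{itemize}
\item[-] \emph{Outer charts.} In the annulus $\varrho_j<|z-a|<\varrho_{j-1}$ use the coordinate $\zeta=\frac{\omega_j}{2\pi i}\log(z-a)$, which is defined modulo $\omega_j$. Take all the charts $8(\zeta-n)$, $n\in\Z[i]$, whose domains lie in the annulus.
\item[-] \emph{Inner charts.} In the disc $\D(a,\varrho_J)$ do the same with the coordinate $\zeta=M(z-a)/\varrho_J$.
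\end{itemize}
Finally let $\ep'=\big((1+2\sum\alpha_j)\log M\big)^{-1}$.

\begin{lem}\label{patch}
Let $|\l|\le\l_0$ and let $\phi$ be a $K$-quasiconformal map of $\C$ fixing $0$. Suppose that, in $\D(4R,R)$, its Beltrami coefficient is within $\ep'$ of the one that equals $\xi_i^*\nu_\l$ on each $D_i$ and vanishes elsewhere. Put $\beta_i=\diam\phi(D_i)/|\phi(z_i)|$. Then
\begin{align}
\sum_{\text{outer}}\beta_i^t&\le C\rho^s\sum_j|\omega_j|^2,&&Ks\le t\le2,\label{outer}\\
\sum_{\text{inner}}\beta_i^t&\asymp M^{2-2t\,(1/2+\tilde h(\kappa(\l)))},&&1\le t\le2 .\label{inner}
\end{align}
The constant in \eqref{outer} does not depend on the data of the patch. Those in \eqref{inner} depend on $\rho$ and on the $\alpha_j,\omega_j$, but not on $M$, $\l$, $t$ or $\phi$.
\end{lem}

\begin{proof}
By \eqref{holder}, $\beta_i^t\preceq(\diam D_i/R)^s$ for $t\ge Ks$. A dyadic annulus $|z-a|\asymp r$ contains $O(\sum|\omega_j|^2)$ outer discs $D_i$, each of diameter $O(r)$. Summing over $r\le\rho R$ gives \eqref{outer}.

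Write $\kappa=\kappa(\l)$. In the coordinate $\zeta$ of the $j$-th annulus, the map
\[
z\longmapsto\exp\Big(\frac{2\pi i\,\Phi_\l(\zeta)}{\omega_j+\kappa\ov\omega_j}\Big)
\]
is well defined by \eqref{periodic}, and it extends to a $K$-quasiconformal map of $\C$ sending $a$ to $0$. Again by \eqref{periodic}, the logarithm of its modulus is $P_{\omega_j}(\kappa)\log|z-a|+O(1)$. In the $j$-th annulus its Beltrami coefficient is within $\ep'$ of that of $\phi$, except in two boundary annuli of bounded modulus. So \eqref{compare} yields
\[
\frac{\diam\phi(\D(a,\varrho_j))}{\diam\phi(\D(a,\varrho_{j-1}))}\asymp M^{-2\alpha_jP_{\omega_j}(\kappa)} .
\]
Multiplying over $j$, we see that $b=\diam\phi(\D(a,\varrho_J))$ satisfies
\begin{equation}\label{b}
b/|\phi(a)|\asymp M^{-2\tilde h(\kappa)} .
\end{equation}

Consider an inner disc $D_i$ whose center is at distance $\delta\varrho_J$ from the circle $|z-a|=\varrho_J$. If $\delta\ge2/M$, put $D^*=\D(z_i,\delta\varrho_J/2)$. In $D^*$ we compare $\phi$ with $\Phi_\l$. By \eqref{compare} and \eqref{periodic},
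\[
\diam\phi(D_i)\asymp\frac{\diam\phi(D^*)}{M\delta}.
\]
For $\delta\ge1/2$ this gives $\diam\phi(D_i)\asymp b/M$, and there are $\asymp M^2$ such discs. In general \eqref{holder} gives
\[
\diam\phi(D_i)\preceq\delta^{1/K-1}\,b/M,
\]
and this bound also holds for $\delta<2/M$. Since $t(1-1/K)\le2(1-1/K)<1$, the sum of $\delta^{t(1/K-1)}$ over all inner discs is $O(M^2)$. Hence
\[
\sum_{\text{inner}}\diam\phi(D_i)^t\asymp M^{2-t}b^t .
\]
As $|\phi(z_i)|\asymp|\phi(a)|$, formula \eqref{inner} follows from \eqref{b}.
\end{proof}

\section{Proof of Theorem \ref{main} and of Corollary \ref{cor}}

The implication (c)$\Rightarrow$(a) is trivial, so it remains to prove (b)$\Rightarrow$(c). By Harnack's inequality $d$ is continuous. An infimum of continuous functions on a disc is the infimum of a countable subfamily. After rescaling the parameter we may thus assume that, on $\D$,
\[
\frac1d=\frac12+\inf_nh_n,\qquad d\ge d_0>1,
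\]
where the $h_n\ge0$ are harmonic and each of them occurs infinitely often in the sequence.

Choose $s\in(1,d_0)$ and $K=d_0/s$, and then $m_1$ and $\l_0$ as in Section \ref{lattices}. Let $T$ be an automorphism of $\D$ with $T(\kappa(0))=0$. By Lemma \ref{kappa},
\[
x=T(\kappa(\l))
\]
is a holomorphic coordinate on $|\l|<\l_0$ that vanishes at $\l=0$. It will be the parameter of the family. Note that $\kappa$ depends only on the bubble, and not on the choices that follow.

\subsection{The construction}
We start with the map $z^2$ and apply Proposition \ref{insert} infinitely often. Step $n$ is as follows.

Herglotz's theorem, applied to $h_n\circ T$, provides $\alpha_j>0$ and $\omega_j$ such that $\tilde h_n=\sum\alpha_jP_{\omega_j}$ satisfies
\begin{equation}\label{approx}
h_n(x)+\frac1n\le\tilde h_n(\kappa(\l))\le h_n(x)+\frac2n,\qquad|\l|\le\l_0 .
\end{equation}
Take $\ep=2^{-n-5}/m_1$, and let $R_n$ be a radius given by Proposition \ref{insert}, much larger than the preceding one. Choose $\rho$ so small that the right-hand side of \eqref{outer} is at most $2^{-n}$. Let $C_n\ge1$ bound the comparability constants in \eqref{inner}, and choose $M=M_n$ with
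\begin{equation}\label{M}
M_n^{1/n}\ge2^nC_n,\qquad M_n\ge R_n .
\end{equation}
Now insert the patch with these data, using its number $\ep'$.

Every step leaves the preceding map unchanged on $|z|\le2R_n/5$. So we obtain in the limit a $K$-quasiregular map $\tilde F$ of the plane. Its critical values lie in $\Lambda\cup\{y\}$, and the critical points over $y$ are the centers $z_i$ of the charts. It has no finite asymptotic value, since $|\tilde F|\to\infty$ on the circles $|z|=R_n$. Consequently $\tilde f=g\circ\tilde F$ has no finite asymptotic value, its critical values are $-1,1,\frac12$, and the critical points over $\frac12$ are the points $z_i$. Also $\tilde f(0)=-1$.

Define $\tilde f_\l=\psi_\l\circ\tilde f$ on the sets $\xi_i^{-1}(\Omega)$, and $\tilde f_\l=\tilde f$ elsewhere. Let $\phi_\l$ be the $K$-quasiconformal map that fixes $0$ and $1$ and has the same Beltrami coefficient as $\tilde f_\l$. Then
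\[
\hat f_\l=\tilde f_\l\circ\phi_\l^{-1}
\]
is a transcendental entire function.

The family $(\hat f_\l)$ is holomorphic. Indeed, it is continuous, and the inverse branches $\phi_\l\circ\tilde f^{-1}$ on $\D_{1/4}$ are holomorphic in $\l$. So $\hat f_\l(z)$ is jointly holomorphic near a zero, and then everywhere by Taylor expansion.

The family lies in a single Eremenko--Lyubich manifold. Indeed, the components of $\tilde f^{-1}(V)$ other than the sets $\xi_i^{-1}(\Omega)$ are mapped homeomorphically onto $V$. Lifting $\psi_\l$ to these components, and using the identity elsewhere, gives a homeomorphism $\theta_\l$ that fixes $0$ and satisfies $\psi_\l\circ\tilde f=\tilde f_\l\circ\theta_\l$. In particular
\[
S(\hat f_\l)=\{-1,\ 1,\ \tfrac12+\l\}\subset\ov\D .
\]

\subsection{The transfer operator}
For an entire function $f$ write
\[
\Sigma_t(f,w)=\sum_{f(z)=w}|zf'(z)|^{-t},
\]
so that $\cL_t1(w)=|w|^t\,\Sigma_t(f,w)$.

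\begin{prop}\label{sums}
Let $|\l|\le\l_0$.
\begin{enumerate}
\item $\Sigma_{d(x)}(\hat f_\l,0)$ is bounded by a constant that does not depend on $\l$.
\item If $1<t<d(x)$, then $\sum_{\hat f_\l(z)=0}|z\hat f_\l'(z)|^{-t}\log^{-14}(2+|z|)=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=\hat f_\l$ and $\phi=\phi_\l$. The zeros of $f$ are the points $\phi(z)$ with $\tilde f(z)=0$. The coefficients $\nu_\l$ and $\nu$ differ only on $\Omega$. By Proposition \ref{insert}(2) and (4), Lemma \ref{patch} therefore applies to $\phi$ and to every patch.

(1) Let $t=d(x)$, so that $t\ge Ks$. Let $z$ be a zero of $\tilde f$ and let $z'$ be the nearest other zero. The branch of $f^{-1}$ on $\D_{1/4}$ through $\phi(z)$ omits $\phi(z')$. By Koebe's one-quarter theorem,
\[
|f'(\phi(z))|^{-1}\le16\,|\phi(z)-\phi(z')| .
\]
Suppose that $z$ lies in none of the discs $D_i$. Then \eqref{holder} bounds its term in $\Sigma_t(f,0)$ by a constant times $(\gamma_{\tilde F}(z)/|z|)^s$. By Proposition \ref{insert}(3), the sum of these numbers is finite; the finitely many zeros in $|z|<R_1/3$ are harmless.

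The charts have uniformly bounded distortion on $|\xi_i|\le2$. Hence \eqref{holder} and \eqref{bubbleweight} show that the zeros in $D_i$ contribute $O(\beta_i^t)$. Thus
\[
\Sigma_t(f,0)\preceq1+\sum_i\beta_i^t .
\]
The outer charts of the $n$-th patch contribute at most $2^{-n}$ to the last sum. By \eqref{approx},
\[
t\big(\tfrac12+\tilde h_n(\kappa(\l))\big)\ge1+\tfrac1n .
\]
So, by \eqref{inner} and \eqref{M}, the inner charts contribute at most $C_nM_n^{-2/n}\le2^{-n}$.

(2) There is a fixed small disc in $\D_{1/4}$, centered at a zero of $g\circ B_k$, that $g\circ B_k$ maps into $\D_{1/4}$. By quasisymmetry, $\phi(D_i)$ contains a disc of radius $\asymp\diam\phi(D_i)$, centered at a zero $z$ of $f$, on which $|f|<1/4$. Hence $|zf'(z)|^{-1}\succeq\beta_i$ for this zero.

Since $t<d(x)$, it follows from \eqref{approx} that there is $c>0$ such that
\[
2-2t\big(\tfrac12+\tilde h_n(\kappa(\l))\big)\ge2c
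\]
for infinitely many $n$. For large such $n$, formulas \eqref{inner} and \eqref{M} give $\sum\beta_i^t\ge M_n^c$ for the $n$-th patch. On the image of this patch, $\log(2+|z|)\preceq\log R_n\le\log M_n$. The series diverges.
\end{proof}

\subsection{Conclusion}
Put
\[
f_x(z)=\hat f_\l(cz^N).
\]
As $\hat f_\l(0)=-1$, no new singular value appears. The homeomorphisms $\phi_\l\circ\theta_\l$ fix $0$ and so lift under $z\mapsto cz^N$. Hence the functions $f_x$ again lie in one Eremenko--Lyubich manifold. Moreover,
\[
\Sigma_t(f_x,w)=N^{1-t}\,\Sigma_t(\hat f_\l,w).
\]
Take $c>0$ so small, depending on $N$, that $|f_x|<2$ on $\ov\D_2$ for all parameters. Then all $f_x$ are of disjoint type and form a hyperbolic family.

Move the base point from $0$ to $2$ through the upper half-plane, as explained in Section \ref{setting}. Propositions \ref{sums}(1) and \ref{dim}(1) give, for the operator of $f_x$,
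\[
\cL_{d(x)}1(w)\preceq N^{1-d_0},\qquad|w|\ge2,
\]
with a constant independent of $x$ and $N$. For large $N$ the left-hand side is at most $1$. Then $\HypDim(f_x)\le d(x)$ by Proposition \ref{dim}(2).

For $1<t<d(x)$, Proposition \ref{sums}(2) shows that the series in Proposition \ref{dim}(3) diverges. Hence $\HypDim(f_x)\ge t$ and $\cL_t1\equiv\infty$. We conclude that
\[
\HypDim(f_x)=\Theta_{f_x}=d(x),
\]
with convergence at $\Theta_{f_x}$. The proof of Theorem \ref{main} is complete. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
A concave function $u$ of $\Re x$ with values in $(\frac12,1)$ is an infimum of affine functions, so $d=1/u$ satisfies (b). We can take $u$ with a dense set of corners, or $C^\infty$ and nowhere analytic.

Next let $u=1/d$ be $C^2$ with $\Delta u<0$. The Taylor polynomial of order two of $u$ at $x_0$ is $h_{x_0}+\frac14\Delta u(x_0)|x-x_0|^2$, where $h_{x_0}$ is harmonic. On a small disc we therefore have $h_{x_0}\ge u$ for all $x_0$ in the disc, with equality at $x_0$. So (b) holds.

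The last assertion follows from $\Theta_{f_x}=d(x)$.
\end{proof}

\section{Functions of finite order}

In this section we prove Theorem \ref{finite}. The function $F$ is a non-autonomous version of the Poincar\'e functions studied in \cite[Section 7]{MU2}. We compose two polynomials, a rough one and a smooth one, and choose their order so that the transfer operator barely converges.

\subsection{Two polynomials}
Let $S=\{-1,1\}$. Let $u$ be the affine map with $u(1)=1$ and $u(-1)=e^{2\pi i/3}$, and let $p_0=2u^3-1$. The only critical value of $p_0$ is $-1$. Moreover $p_0(\pm1)=1$ and $|p_0'(1)|=3\sqrt3$. The Julia set of $p_0$ is connected, and $p_0$ is conjugate neither to a power map nor, up to sign, to a Chebyshev polynomial. Hence $\delta_0=\HypDim(p_0)>1$ by Zdunik's theorem \cite{Zd}. For $t<\delta_0$ and $\zeta\notin S$ the tree pressure at $\zeta$ is positive \cite{Pr}, that is,
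\begin{equation}\label{tree}
\sum_{p_0^k(\eta)=\zeta}|(p_0^k)'(\eta)|^{-t}\quad\text{grows exponentially in }k .
\end{equation}

Fix $\theta\in(1,\delta_0)$ and a closed disc $B\ni2$ centered at $0$ with $p_0^{-1}(B)\subset B$. Let $\|\cdot\|$ denote derivatives in the metric $\sigma(z)|dz|$, where $\sigma(z)=|z^2-1|^{-2/3}$. Note that $\sigma\succeq1$ on $B$. On $B$ this metric is comparable to the hyperbolic orbifold metric of $p_0$, which is uniformly expanded \cite[Section 19]{Mi}. So some iterate $p=p_0^l$, $l\ge2$, satisfies $\|p'\|\ge2$ on $p^{-1}(B\setminus S)$.

Let $T_N$ be the Chebyshev polynomial of odd degree $N$. It satisfies $T_N^{-1}(B)\subset B$. For $\eta=\cos\vartheta$ we have
\[
\|T_N'(\eta)\|^{-1}=\frac1N\Big|\frac{\sin N\vartheta}{\sin\vartheta}\Big|^{1/3}.
\]
Order the preimages of $\zeta\in B\setminus S$ by the distance from $\vartheta$ to $\pi\Z$. For the $j$-th one, the quotient of sines is $O(N/j)$. Thus $\sum\|T_N'(\eta)\|^{-\theta}\preceq N^{1-\theta}$. For large $N$, the polynomial $q=p\circ T_N$ therefore satisfies
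\begin{equation}\label{q}
\sum_{q(\eta)=\zeta}\|q'(\eta)\|^{-\theta}\le\frac14,\qquad\zeta\in B\setminus S .
\end{equation}
In particular $\|q'\|\ge2$ at these points. Both $p$ and $q$ map $S$ into $S$, have their critical values in $S$, and have $1$ as a repelling fixed point.

\subsection{Infinite compositions}
For a sequence $(p_n)_{n\ge1}$ in $\{p,q\}$ put
\[
Q_n=p_1\circ\dots\circ p_n,\qquad A_n=Q_n'(1),\qquad G_n(z)=Q_n(1+z/A_n).
\]
Near $0$ we have $G_{n+1}(z)=G_n(z+O(z^2/A_n))$. As in Koenigs' theorem, $G_n$ converges to an entire function $F$ with $F(0)=F'(0)=1$, and
\begin{equation}\label{feq}
F(z)=Q_n\big(F_n(z/A_n)\big),
\end{equation}
where $F_n$ belongs to the shifted sequence $(p_{n+k})_{k\ge1}$. The convergence is locally uniform in $z$ and uniform in the sequence. So all these functions form a compact family $\cF$.

By \eqref{feq}, $F$ is transcendental and surjective. It has finite order, because $\deg Q_n$ grows at most and $|A_n|$ at least exponentially. The critical values of $G_n$ lie in $S$. The inverse branches of $G_n$ on discs that avoid $S$ converge to those of $F$, whence $S(F)\subset S$. Put
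\[
Z_n(t)=\sum_{Q_n(\zeta)=2}\|Q_n'(\zeta)\|^{-t}.
\]

\begin{lem}\label{Z}
For $1<t\le2$ and all $n\ge1$,
\[
\Sigma_t(F,2)\preceq\sum_{k\ge1}Z_k(t)\qquad\text{and}\qquad\sum_{F(z)=2,\ \log|z|\le Cn}|zF'(z)|^{-t}\succeq Z_n(t).
\]
\end{lem}

\begin{proof}
Choose $r>0$ such that every $H\in\cF$ is univalent on $\ov\D_r$, with $|H|<2$ and $|H'|\ge1/2$ there. If $F(z)=2$, let $k\ge1$ be minimal with $|z/A_k|\le r$. The point $\zeta=F_k(z/A_k)$ lies in $Q_k^{-1}(2)$, and together with $k$ it determines $z$. By \eqref{feq},
\[
|zF'(z)|\asymp|Q_k'(\zeta)|\succeq\|Q_k'(\zeta)\| .
\]
This gives the first estimate.

By compactness and Hurwitz's theorem, there is $R$ with $H(\D_R)\supset B$ for all $H\in\cF$. We claim that every $\zeta\in B\setminus S$ has a preimage $z'\in\D_R$ under $H$ with
\[
|z'H'(z')|\preceq1/\sigma(\zeta).
\]
For $\zeta$ near $1$, take the preimage near $0$. For other $\zeta$ any preimage in $\D_R$ will do. Indeed, $H+1$ is the cube of an entire function from a compact family, so that $|H'|\preceq|H+1|^{2/3}$ on $\D_R$.

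Apply the claim to $H=F_n$ and $\zeta\in Q_n^{-1}(2)$. The point $z=A_nz'$ satisfies $F(z)=2$, $\log|z|\le Cn$ and $|zF'(z)|\preceq\|Q_n'(\zeta)\|$. This gives the second estimate.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
Let $c_0=r/2$, with $r$ as in the last proof. For $H\in\cF$ and $0<|c|\le c_0$, the function $z\mapsto H(cz)$ is of disjoint type and satisfies the hypotheses of Proposition \ref{dim}. Its sums $\Sigma_t$ do not depend on $c$. By Lemma \ref{Z} and Proposition \ref{dim}(3), its hyperbolic dimension is at least $t$ whenever
\begin{equation}\label{crit}
\limsup_{n\to\infty}\frac1n\log Z_n(t)>0 .
\end{equation}

Let $F^p$ belong to the constant sequence $p$. By \eqref{tree}, condition \eqref{crit} holds for all $t<\delta_0$. So $z\mapsto F^p(c_0z/2)$ has hyperbolic dimension larger than $\theta$. Expanding compact sets persist under small perturbations, and the hyperbolic dimension is lower semicontinuous \cite{Sh}. Hence there is $n_*$ such that
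\begin{equation}\label{above}
\HypDim\big(z\mapsto F(c_0z/2)\big)>\theta
\end{equation}
whenever $p_1=\dots=p_{n_*}=p$. We make this choice. For $n\ge n_*$ we define
\[
p_{n+1}=\begin{cases}p&\text{if }n^2Z_n(\theta)<1,\\ q&\text{otherwise.}\end{cases}
\]
In the first case $Z_{n+1}(\theta)\le\deg(p)\,Z_n(\theta)$. In the second case $Z_{n+1}(\theta)\le Z_n(\theta)/4$ by \eqref{q}. So $n^2Z_n(\theta)$ is bounded, and $\Sigma_\theta(F,2)<\infty$ by Lemma \ref{Z}. By Proposition \ref{dim}(1), there is $R\ge2$ with $\cL_\theta1(w)\le1$ for $|w|\ge R$. Proposition \ref{dim}(2) now shows that $z\mapsto F(cz)$ has hyperbolic dimension at most $\theta$ for $|c|\le r/R$.

The second case occurs infinitely often, since otherwise \eqref{tree} would force $Z_n(\theta)\to\infty$. As $\|Q_n'\|\ge2^n$, for these $n$ and for $t<\theta$ we have
\[
Z_n(t)\ge2^{n(\theta-t)}Z_n(\theta)\ge2^{n(\theta-t)}n^{-2}.
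\]
So \eqref{crit} holds for all $t<\theta$, and the hyperbolic dimension equals $\theta$ for $0<|c|\le r/R$. By \eqref{above}, it is not constant for $0<|c|<c_0$. \qed

\end{document}
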